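\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\tti}[1]{\|#1\|_{2\to\infty}}

\begin{document}

\title{A short proof of the row-wise eigenvector expansion\\ for random graphs with infinite rank kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang and Cape showed that the spectral embedding of a latent position graph is the sum of its population counterpart, a term linear in the noise, and a residual that is small in every row, even when the kernel has infinite rank. This paper gives a short proof of their theorem that needs no auxiliary eigenproblems and no self-bounding inequalities. The dependence between the noise and the sample eigenvectors is handled by one scalar recursion, which bounds the rows of all powers of the noise matrix. The same argument covers positive semidefinite and indefinite kernels. It uses fewer hypotheses than the original, and for positive semidefinite kernels it removes the explicit dependence of the residual bound on the embedding dimension.
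\end{abstract}

\section{Introduction}
Spectral embedding represents each vertex of a network by one row of a matrix of scaled eigenvectors. Inference about individual vertices or edges therefore requires control of every row of that matrix. Classical perturbation theory does not supply such control, and most of the row-wise theory developed in its place is suited to edge probability matrices of low rank.

Tang and Cape \cite{TC} obtained a row-wise theory for kernels of infinite rank. Let $A=P+E$ be an adjacency matrix with edge probability matrix $P$, and let $(\hU,\hL)$ and $(U,\Lambda)$ collect the $r$ leading eigenpairs of $A$ and $P$. Their main theorem says that, for a suitable orthogonal matrix $W$,
\[
\hU\hL^{1/2}W=U\Lambda^{1/2}+EU\Lambda^{-1/2}+Q,
\]
where all rows of $Q$ are small. The dimension $r$ may grow, eigenvalues may repeat, and nothing is assumed about the coherence of $U$ or the condition number of $\Lambda$.

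This paper reproves that theorem in a slightly stronger form (Theorem~\ref{thm:psd}), together with its two companions (Theorems~\ref{thm:general} and~\ref{thm:scalings}). The argument is simpler in four respects.
\begin{enumerate}
\item The proof in \cite{TC} compares $\hU$ with the eigenvectors of $n$ leave-one-out matrices and then solves three successive self-bounding inequalities. We leave a vertex out only in the products $E^kG$, where $G$ is deterministic. This gives a linear recursion that involves no eigenvectors and no eigengap (Lemma~\ref{lem:powers}).
\item The proof in \cite{TC} moves $\Lambda^{1/2}$ past $U^\top\hU$ by estimating Schur products with Cauchy matrices. We obtain $W$ from the polar decomposition of $\Lambda^{1/2}U^\top\hU\hL^{-1/2}$, after which nothing has to be commuted.
\item The proof in \cite{TC} treats the discarded eigenvalues through an expansion with $n\rho_n^{1/2}$ terms, each with its own concentration bound. We subtract a single first order term.
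\item The proof in \cite{TC} is carried out a second time for indefinite kernels. We apply one proposition to $A$ and to $-A$.
\end{enumerate}
Theorem~\ref{thm:psd} is proved in Appendices~\ref{sec:proof_psd} and~\ref{sec:proof_powers}. Its probabilistic inputs are three standard tail bounds, for $\|E\|$ and for sums of independent scalars and vectors, which are recorded in Appendix~\ref{sec:technical}. No result of \cite{TC} is assumed.

\subsection{Notations}
The spectral norm, the Frobenius norm, and the largest Euclidean row norm of a matrix $M$ are written $\|M\|$, $\|M\|_F$, and $\tti{M}$. The inequalities
\[
\tti{MN}\le\tti{M}\,\|N\|,\qquad \tti{M}\le\|M\|\le\|M\|_F\le\sqrt n\,\tti{M},
\]
valid when $M$ has $n$ rows, are used without comment. We write $e_i$ for the $i$-th standard basis vector, $\preceq$ for the Loewner order, and $|M|=(M^2)^{1/2}$ for symmetric $M$. The relation $a\lesssim b$ means that $a\le cb$ for a constant $c$ that depends only on the parameter $\nu$ introduced below.

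\section{Setup}
We work with the following model \cite{HRH,TC}.

\begin{definition}[Latent position graph]
Let $F$ be a distribution on a compact set $\mathcal X\subset\mathbb R^d$, let $\kappa:\mathcal X\times\mathcal X\to[0,1]$ be symmetric and measurable, and let $n\ge2$ and $\rho_n\in(0,1]$. Draw $X_1,\dots,X_n$ independently from $F$ and put $P_{ij}=\rho_n\kappa(X_i,X_j)$. We write $A\sim\mathrm{LPG}(\kappa,F;\rho_n)$ if $A$ is symmetric and, given $P$, the entries $A_{ij}$ with $i\le j$ are independent $\mathrm{Bernoulli}(P_{ij})$ variables.
\end{definition}

The hypotheses of the theorems are conditions on $P$, so we condition on the latent positions throughout and treat $P$ as deterministic. Put $E=A-P$. Order the eigenvalues of $P$ so that $|\lambda_1|\ge\dots\ge|\lambda_n|$, set $\lambda_{n+1}=0$, and let $\delta_r=|\lambda_r|-|\lambda_{r+1}|$. Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$, and let the columns of $U$ be corresponding orthonormal eigenvectors. Define $\hL$ and $\hU$ from $A$ in the same way. As in \cite{TC}, a few elementary bounds take the place of a coherence assumption.

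\begin{proposition}[Row norms of the edge probability matrix]\label{prop:rows}
For every kernel, $\|P\|\le n\rho_n$ and $\tti{P}\le n^{1/2}\rho_n$. If $\kappa$ is positive semidefinite, then also
\[
\tti{U\Lambda^{1/2}}\le\rho_n^{1/2},\qquad \tti{P-U\Lambda U^\top}\le(\rho_n\lambda_r)^{1/2},\qquad r\lambda_r\le n\rho_n .
\]
\end{proposition}
\begin{proof}
The entries of $P$ lie in $[0,\rho_n]$, which gives the first two bounds. For the next two, compare diagonal entries in $U\Lambda U^\top\preceq P$ and $(P-U\Lambda U^\top)^2\preceq\lambda_rP$. For the last, $r\lambda_r\le\mathrm{tr}\,P$.
\end{proof}

\section{Main results}
The statements involve two quantities from \cite{TC},
\[
\varsigma(\nu,n)=2\sqrt{2en\rho_n}+(56\sqrt e+\sqrt{2\nu})\sqrt{\log n},\qquad \vartheta(c,r,n)=c\log n+r\log 9 .
\]

\begin{theorem}[Row-wise expansion for positive semidefinite kernels]\label{thm:psd}
Let $A\sim\mathrm{LPG}(\kappa,F;\rho_n)$ with $\kappa$ positive semidefinite. Let $\nu>0$ and $r\ge1$ satisfy
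\begin{equation}\label{eq:hyp}
\delta_r\ge4\varsigma(\nu,n),\qquad |\lambda_r|\ge16(\nu+2)\log n+\frac{64\,\varsigma(\nu,n)^2}{\delta_r}.
\end{equation}
Then there is an orthogonal matrix $W$ such that
\[
\hU|\hL|^{1/2}W-U\Lambda^{1/2}=EU\Lambda^{-1/2}+Q,
\]
where, with probability at least $1-n^{-\nu}$,
\begin{equation}\label{eq:main_psd}
\tti{EU\Lambda^{-1/2}}\le5\,\rho_n^{1/2}\lambda_r^{-1/2}\sqrt{\vartheta(\nu+1,r,n)},
\end{equation}
and, with probability at least $1-4n^{-\nu}$, we have $|\hL|=\hL$ and
\begin{equation}\label{eq:Q_psd}
\tti{Q}\lesssim\frac{n\rho_n^{3/2}}{\delta_r^2}+\frac{(\rho_n\log n)^{1/2}}{\lambda_r^{1/2}}\left(\frac{(n\rho_n)^{1/2}}{\delta_r}+\frac{\log n}{\lambda_r}\right).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem~1 of \cite{TC} assumes \eqref{eq:hyp} and, in addition, $\delta_r\ge\frac{16}{3}(\nu+2)\log n$ and $\lambda_r\ge\vartheta(\nu+1,r,n)$. It gives \eqref{eq:main_psd} with $11/2$ in place of $5$, and it gives \eqref{eq:Q_psd} with the last parenthesis replaced by $((rn\rho_n)^{1/2}+\log n)/\delta_r$. Since $r\ge1$ and $\delta_r\le\lambda_r$, Theorem~\ref{thm:psd} implies it.
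\end{remark}

\subsection{Extension to indefinite kernels}
Let $J=\Lambda|\Lambda|^{-1}$ be the diagonal matrix of the signs of $\lambda_1,\dots,\lambda_r$.

\begin{theorem}[Row-wise expansion for general kernels]\label{thm:general}
Let $A\sim\mathrm{LPG}(\kappa,F;\rho_n)$. Let $\nu>0$ and $r\ge1$ satisfy \eqref{eq:hyp} and $|\lambda_r|\ge\sqrt{n\rho_n\vartheta(\nu+2,r,n)}$. Then there is an orthogonal matrix $W$ such that
\[
\hU|\hL|^{1/2}W-U|\Lambda|^{1/2}=EU|\Lambda|^{-1/2}J+Q,
\]
where, with probability at least $1-n^{-\nu}$,
\begin{equation}\label{eq:main_general}
|\lambda_r|^{1/2}\tti{EU|\Lambda|^{-1/2}J}\le\tti{EU}\le5\sqrt{\rho_n\vartheta(\nu+1,r,n)},
\end{equation}
and, with probability at least $1-8n^{-\nu}$,
\begin{equation}\label{eq:Q_general}
\tti{Q}\lesssim\frac{n^{3/2}\rho_n^2}{|\lambda_r|^{1/2}\delta_r^2}+\frac{\rho_n^{1/2}}{|\lambda_r|^{1/2}}\left(\frac{\sqrt{n\rho_n(r+\log n)}}{\delta_r}+\frac{\log^{3/2}n}{|\lambda_r|}\right).
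\end{equation}
\end{theorem}

\begin{remark}[The sign matrix]
Because $r+\log n\lesssim r\log n$, this result implies Theorem~2 of \cite{TC}. The printed statement of that theorem omits $J$ and has $\vartheta(\nu,n)^2$ where \eqref{eq:hyp} has $\varsigma(\nu,n)^2$. Its proof uses $\varsigma$ and arrives at the expansion with $J$, so that is the version stated here.
\end{remark}

\subsection{Estimation of $U$ and $U\Lambda$}
The other two scalings considered in \cite[Theorem~3]{TC} need no new estimates. Their linear terms are bounded by \eqref{eq:main_general}, and their residuals are bounded as follows.

\begin{theorem}[Other scalings]\label{thm:scalings}
Under the hypotheses of Theorem~\ref{thm:general}, let $b$ be the right side of \eqref{eq:Q_general}. With probability at least $1-8n^{-\nu}$, there is an orthogonal matrix $W$ such that
\[
\tti{\hU W-U-EU\Lambda^{-1}}\lesssim|\lambda_r|^{-1/2}b,\qquad \tti{\hU\hL W-U\Lambda-EU}\lesssim|\lambda_r|^{1/2}b .
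\]
If $\kappa$ is positive semidefinite, the first bound holds with $b$ equal to the right side of \eqref{eq:Q_psd}.
\end{theorem}

\subsection{Related works}
Apart from the small improvements noted above, the three theorems are due to Tang and Cape \cite{TC}, and theirs is the only earlier proof that we know. We keep three of its ingredients: the row bounds in Proposition~\ref{prop:rows}, the splitting of $\hU$ along the range of $U$ and its complement, and the way $\|E\|$ is bounded. Their leave-one-out analysis of eigenvectors refines that of Abbe, Fan, Wang, and Zhong \cite{AFWZ} and of Lei \cite{Lei}. As explained in \cite{TC}, the bounds in those two papers leave a larger residual in the present setting.

Expanding a sample eigenvector in powers of $E$ is the Neumann trick of Eldridge, Belkin, and Wang \cite{EBW}, which is also used in \cite{CTP,MSC}. Those papers bound the entries of $E^ku$ by moment computations in the style of Erd\H{o}s, Knowles, Yau, and Yin \cite{EKYY}. Such bounds lose a polylogarithmic factor at each power, so they do not reach the threshold $\lambda_r\asymp(n\rho_n)^{1/2}+\log n$ allowed by \eqref{eq:hyp}. In Lemma~\ref{lem:powers}, each further power costs only a factor of order $(n\rho_n)^{1/2}+\log n$. The idea of running a leave-one-out copy alongside an iteration is known from Zhong \cite{Zhong} and Zhong and Boumal \cite{ZB}, and we apply it to plain multiplication by $E$. Inequality \eqref{eq:sylvester} below is the one behind the Davis--Kahan theorem \cite{DK}, and the matrix $L$ in our proof is the classical first order eigenvector correction.

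More recently, Liu, Wang, and Wang \cite{LWW} derived two-to-infinity bounds for eigenspaces and scaled embeddings from local laws for the resolvent of the noise, one of which is proved by leaving out a row. They permit smaller eigengaps than we do. Their conditions and bounds, however, grow with the rank of the signal matrix, which here may equal $n$.

\appendix
\section{Proofs of stated results}
Throughout the appendices, $\rho=\rho_n$ and
\[
t=(\nu+2)\log n,\qquad \sigma=\varsigma(2\nu,n),\qquad \mu=2\sigma+6t .
\]
Note that $t\ge1$ and $4\sqrt{n\rho}\le\sigma\le\sqrt2\,\varsigma(\nu,n)$.

\subsection{Proof of Theorem~\ref{thm:psd} (positive semidefinite kernel)}\label{sec:proof_psd}
The key estimate concerns the noise alone. It is proved in Appendix~\ref{sec:proof_powers}.

\begin{lemma}[Rows of powers of the noise]\label{lem:powers}
Let $G$ be a deterministic matrix with $n$ rows. With probability at least $1-2n^{-\nu}$, we have $\|E\|\le\sigma$ and
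\[
\tti{E^kG}\le\mu^{k-1}\bigl(\mu\tti{G}+3\sqrt{\rho t}\,\|G\|\bigr)\qquad\text{for all }k\ge1 .
\]
\end{lemma}

We prove the expansion for the algebraically largest eigenvalues of any symmetric matrix $M$. This takes no extra work and will also settle the indefinite case. For Theorem~\ref{thm:psd}, read $M=P$, $\lambda=\lambda_r$, $\delta=\delta_r$, and $\gamma=\sqrt\rho$.

\begin{proposition}[One-sided expansion]\label{prop:main}
Let $M=U\Lambda U^\top+M_\perp$ be a deterministic symmetric matrix, where $U$ has orthonormal columns $u_1,\dots,u_r$, $\Lambda$ is diagonal, and $M_\perp U=0$. Suppose that
\begin{equation}\label{eq:structure}
\Lambda\succeq\lambda I,\qquad M_\perp\preceq(\lambda-\delta)I,\qquad \tti{U\Lambda^{1/2}}\le\gamma,\qquad \tti{M_\perp}\le\gamma\sqrt\lambda ,
\end{equation}
where $2\sigma\le\delta\le\lambda$ and $\lambda\ge4\sigma+9t$. Let $\hL$ and $\hU$ contain the $r$ algebraically largest eigenvalues of $M+E$ and their eigenvectors, and put $\epsilon=\sigma/\delta+t/\lambda$. With probability at least $1-4n^{-\nu}$, we have $\|E\|\le\sigma$ and there is an orthogonal $W$ for which $Q=\hU\hL^{1/2}W-U\Lambda^{1/2}-EU\Lambda^{-1/2}$ satisfies
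\begin{equation}\label{eq:Q_prop}
\tti{Q}\lesssim\gamma\epsilon^2+\frac{\gamma\sqrt{r+t}}{\delta}+\epsilon\sqrt{\frac{\rho t}{\lambda}} .
\end{equation}
\end{proposition}

\begin{proof}
Work on the event of Lemma~\ref{lem:powers} for $G=M(|M|+\lambda I)^{-1}$. By Weyl's inequality,
\begin{equation}\label{eq:weyl}
\hL\succeq(\lambda-\sigma)I,\qquad\text{where}\quad\lambda-\sigma\ge\max\{\tfrac34\lambda,\ \tfrac32\mu\}.
\end{equation}
Write $\hU=UC+Y$, with $C=U^\top\hU$, $Y=\Pi\hU$, and $\Pi=I-UU^\top$. Multiplying $(M+E)\hU=\hU\hL$ on the left by $U^\top$ and by $\Pi$ gives
\begin{equation}\label{eq:two}
C\hL-\Lambda C=U^\top E\hU,\qquad Y\hL-M_\perp Y=\Pi E\hU .
\end{equation}
Put $H=\Lambda^{1/2}C\hL^{-1/2}$. Since $\hU\hL^{1/2}=(M+E)(UC+Y)\hL^{-1/2}$ and $MY=M_\perp Y$, for every $W$ we have
\begin{equation}\label{eq:identity}
Q=(U\Lambda^{1/2}+EU\Lambda^{-1/2})(HW-I)+(M_\perp Y+EY)\hL^{-1/2}W .
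\end{equation}
It remains to bound $M_\perp Y$, $HW-I$, and $EY$.

\subsubsection*{Bounding $M_\perp Y$}
If $S\preceq aI$ and $T\succeq(a+h)I$ are symmetric and $h>0$, then every matrix $X$ satisfies
\begin{equation}\label{eq:sylvester}
\|X\|\le\|XT-SX\|/h .
\end{equation}
Indeed, if $x$ and $y$ are leading left and right singular vectors of $X$, then $x^\top(XT-SX)y=\|X\|(y^\top Ty-x^\top Sx)$.

Let $L$ be the matrix with columns $(\Lambda_{jj}I-M_\perp)^{-1}\Pi Eu_j$, so that $L\Lambda-M_\perp L=\Pi EU$. Combining this equation with \eqref{eq:two} gives
\[
(Y-LC)\hL-M_\perp(Y-LC)=\Pi EY-LU^\top E\hU .
\]
Apply \eqref{eq:sylvester} to $L$ with $h=\delta$, and then to $Y$ and $Y-LC$ with $h=\delta/2\le\delta-\sigma$. This yields
\begin{equation}\label{eq:operator}
\|L\|\le\sigma/\delta,\qquad\|Y\|\le2\sigma/\delta,\qquad\|Y-LC\|\le6\sigma^2/\delta^2 .
\end{equation}

The matrices $U^\top EU$ and $M_\perp L$ are linear in $E$. For a unit vector $w\in\mathbb R^r$, we have $w^\top U^\top EUw=\mathrm{tr}(B^\top E)$ with $B=Uww^\top U^\top$, and $\|B\|_F=1$. Likewise $e_i^\top M_\perp Lw=\mathrm{tr}(B^\top E)$ with
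\[
B=\sum_{j=1}^r w_j\,\Pi(\Lambda_{jj}I-M_\perp)^{-1}M_\perp e_i\,u_j^\top ,
\]
and here $\|B\|_F\le\gamma\sqrt\lambda/\delta$ by \eqref{eq:structure} and the orthonormality of the $u_j$. The unit sphere of $\mathbb R^r$ has a $1/4$-net with at most $9^r$ points, and the norm of a linear or quadratic form is at most twice its largest absolute value on the net \cite[Corollary~4.2.13 and Section~4.4.1]{Ver}. Let $\theta=t+r\log9$. By Lemma~\ref{lem:standard}(b), outside an event of probability at most $2(n+1)9^re^{-\theta}\le2n^{-\nu}$,
\begin{equation}\label{eq:linear}
\|U^\top EU\|\le2\sqrt\theta,\qquad\tti{M_\perp L}\le2\gamma\sqrt{\lambda\theta}/\delta .
\end{equation}
Assume \eqref{eq:linear} from now on. The rest of the proof is deterministic. With $\eta=\sigma^2/\delta^2+\sqrt\theta/\delta$,
\begin{equation}\label{eq:MY}
\tti{M_\perp Y}\le\tti{M_\perp L}+\tti{M_\perp}\|Y-LC\|\le6\gamma\sqrt\lambda\,\eta .
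\end{equation}

\subsubsection*{Bounding $HW-I$}
By the polar decomposition, there is an orthogonal $W$ for which $HW$ is symmetric and positive semidefinite. The eigenvalues of $HW$ are then the singular values of $H$. As $|x-1|\le|x^2-1|$ for $x\ge0$, it follows that $\|HW-I\|\le\|I-H^\top H\|$. By \eqref{eq:two} and $C^\top C+Y^\top Y=I$,
\[
\hL^{1/2}(I-H^\top H)\hL^{-1/2}=I-C^\top\Lambda C\hL^{-1}=Y^\top Y+C^\top U^\top E\hU\hL^{-1}.
\]
The norm of the symmetric matrix $I-H^\top H$ equals its spectral radius, which is at most the norm of any similar matrix. Hence
\begin{equation}\label{eq:HW}
\|HW-I\|\le\|Y\|^2+\frac{4}{3\lambda}\|U^\top E\hU\|\lesssim\min\{\epsilon,\eta\}.
\end{equation}
The bound by $\epsilon$ uses $\|Y\|^2\le\|Y\|$ and $\|U^\top E\hU\|\le\sigma$. The bound by $\eta$ uses $\|U^\top E\hU\|\le\|U^\top EU\|+\sigma\|Y\|\le2\delta\eta$.

\subsubsection*{Bounding $EY$}
We have $\|G\|\le1$ and $G=UU^\top G+M_\perp(|M|+\lambda I)^{-1}$, so $\tti{G}\le2\gamma/\sqrt\lambda$ by \eqref{eq:structure}. For any matrix $Z$, we can write $MZ=G(|M|Z+\lambda Z)$, where $\||M|Z\|=\|MZ\|$. With $\beta=2\mu\gamma/\sqrt\lambda+3\sqrt{\rho t}$, Lemma~\ref{lem:powers} therefore gives
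\begin{equation}\label{eq:uniform}
\tti{E^kMZ}\le\beta\mu^{k-1}\bigl(\|MZ\|+\lambda\|Z\|\bigr)\qquad\text{for all }k\ge1\text{ and all }Z .
\end{equation}
In particular, $Z$ may depend on $E$. We use three choices, whose norms follow from \eqref{eq:weyl}, \eqref{eq:two}, and \eqref{eq:operator}:
\[
\begin{array}{l|l|l}
Z & MZ & \|MZ\|+\lambda\|Z\|\\ \hline
\rule{0pt}{2.6ex}U\Lambda^{-1} & U & \le2\\
\hU\hL^{-1} & \hU-E\hU\hL^{-1} & \le3\\
Y\hL^{-1} & Y-\Pi E\hU\hL^{-1} & \le6\sigma/\delta
\end{array}
\]
The first row gives $\tti{EU}\le2\beta$. Iterating the identity in the second row gives the Neumann series $\hU=\sum_{k\ge0}E^kM\hU\hL^{-k-1}$, which converges because $\|E\|\|\hL^{-1}\|\le1/3$. By \eqref{eq:uniform} and \eqref{eq:weyl},
\[
\tti{E^2\hU}\le\sum_{k\ge0}3\beta\mu^{k+1}\bigl(\tfrac32\mu\bigr)^{-k}=9\beta\mu .
\]
Multiplying the identity in the third row by $E$ gives $EY=EMY\hL^{-1}+(E^2\hU-EUU^\top E\hU)\hL^{-1}$. Since $\sigma\le\mu\le6\lambda\epsilon$, we conclude that
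\begin{equation}\label{eq:EY}
\tti{EY}\le\frac{6\beta\sigma}{\delta}+\frac{4}{3\lambda}(9\beta\mu+2\beta\sigma)\lesssim\beta\epsilon .
\end{equation}

Substituting \eqref{eq:MY}, \eqref{eq:HW}, \eqref{eq:EY}, and $\tti{EU}\le2\beta$ into \eqref{eq:identity} gives $\tti{Q}\lesssim\gamma\eta+\epsilon\beta/\sqrt\lambda$. This proves \eqref{eq:Q_prop}, because $\eta\lesssim\epsilon^2+\sqrt{r+t}/\delta$ and $\beta/\sqrt\lambda\le12\gamma\epsilon+3\sqrt{\rho t/\lambda}$.
\end{proof}

\subsubsection*{Wrapping up}
Let $\lambda=|\lambda_r|$, $\delta=\delta_r$, and $\varsigma=\varsigma(\nu,n)$. For any kernel, \eqref{eq:hyp} gives $\lambda\ge\delta\ge4\varsigma>2\sigma$ and
\[
\tfrac32\lambda\ge16t+\frac{64\varsigma^2}{\lambda}+\frac\lambda2\ge16t+8\sqrt2\,\varsigma\ge16t+8\sigma ,
\]
so that $\lambda\ge4\sigma+9t$. It also gives $16t\le\lambda\le n\rho$, whence $\sigma\lesssim\sqrt{n\rho}$. When $\|E\|\le\sigma$, Weyl's inequality pairs the eigenvalues of $A$ with those of $P$, in algebraic order, to within $\sigma$. As $\lambda\ge\delta>2\sigma$, the partners of $\lambda_1,\dots,\lambda_r$ keep their signs and are the $r$ eigenvalues of $A$ of largest modulus.

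Now let $\kappa$ be positive semidefinite. By Proposition~\ref{prop:rows}, we may apply Proposition~\ref{prop:main} with $M=P$ and $\gamma=\sqrt\rho$, and by the last paragraph its $(\hU,\hL)$ is the pair in the theorem. From $t\le\lambda$ and $r+t\le2rt\le2tn\rho/\lambda$, we get
\[
\gamma\epsilon^2\lesssim\frac{n\rho^{3/2}}{\delta^2}+\sqrt{\frac{\rho t}{\lambda}}\cdot\frac t\lambda,\qquad
\frac{\gamma\sqrt{r+t}}{\delta}\lesssim\sqrt{\frac{\rho t}{\lambda}}\cdot\frac{\sqrt{n\rho}}{\delta}.
\]
Thus \eqref{eq:Q_prop} implies \eqref{eq:Q_psd}.

For the linear term, put $s=(\nu+1)\log n$ and $\vartheta=\vartheta(\nu+1,r,n)\ge s+2r$. Since $r\log9\le(n\rho/\lambda)\log9\le\varsigma^2/\delta$, condition \eqref{eq:hyp} forces $\lambda\ge\vartheta$. Hence $\tti{U}\le\sqrt{\rho/\lambda}\le\sqrt{\rho/\vartheta}$. By Lemma~\ref{lem:standard}(c) and a union bound over the rows, with probability at least $1-n^{-\nu}$,
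\begin{equation}\label{eq:EU}
\tti{EU}\le2\sqrt{\rho r}+\sqrt{2\rho s}+3s\sqrt{\rho/\vartheta}\le2\sqrt{\rho(2r+s)}+3\sqrt{\rho\vartheta}\le5\sqrt{\rho\vartheta}.
\end{equation}
This gives \eqref{eq:main_psd} and proves Theorem~\ref{thm:psd}.\qed

\subsection{Proof of Lemma~\ref{lem:powers}}\label{sec:proof_powers}
Let $D_i=I-e_ie_i^\top$ and $V_{i,k}=(D_iE)^kD_iG$. In words, $V_{i,k}$ is computed like $E^kG$, except that row $i$ is erased at every step. It is a function of $D_iED_i$ and is therefore independent of the $i$-th row of $E$. Apply Lemma~\ref{lem:standard}(c), conditionally on $V_{i,k}$ and with $s=t$, to the $n^2$ pairs with $1\le i\le n$ and $0\le k<n$. Together with Lemma~\ref{lem:standard}(a) and $2\sqrt{n\rho}\le\sigma/2$, this shows that with probability at least $1-2n^{-\nu}$ we have $\|E\|\le\sigma$ and, for all these pairs,
\[
\|e_i^\top EV_{i,k}\|\le(\sigma/2+3t)\tti{V_{i,k}}+\sqrt{2\rho t}\,\sigma^k\|G\| .
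\]
Let $d_k=\max_i\|E^kG-V_{i,k}\|$. The $i$-th row of $V_{i,k}$ is zero, so $\tti{E^kG}\le d_k$, and consequently $\tti{V_{i,k}}\le2d_k$. The identity
\[
E^{k+1}G-V_{i,k+1}=E(E^kG-V_{i,k})+e_ie_i^\top EV_{i,k}
\]
now gives
\[
d_{k+1}\le\mu d_k+\sqrt{2\rho t}\,\sigma^k\|G\|\qquad(0\le k<n).
\]
Since $d_0=\tti{G}$ and $\sigma\le\mu/2$, it follows that $d_k\le\mu^k\tti{G}+2\sqrt{2\rho t}\,\mu^{k-1}\|G\|$ for $1\le k\le n$. For $k>n$, we simply have $\tti{E^kG}\le\sigma^k\sqrt n\,\tti{G}\le\mu^k\tti{G}$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof_general}
Keep $\lambda=|\lambda_r|$ and $\delta=\delta_r$, and let $\gamma=\rho\sqrt{n/\lambda}$. Split $(U,\Lambda)$ into $(U_\pm,\Lambda_\pm)$ according to the signs of the eigenvalues, and split $(\hU,\hL)$ likewise. An empty block is ignored. The conclusions of Lemmas~\ref{lem:powers} and~\ref{lem:standard} do not change when $E$ is replaced by $-E$, so Proposition~\ref{prop:main} also holds for the noise $-E$.

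For each sign, take $M=\pm P$, the noise $\pm E$, and the eigenpairs $(U_\pm,|\Lambda_\pm|)$. Each eigenvalue of $M_\perp=M(I-U_\pm U_\pm^\top)$ is either nonpositive or at most $|\lambda_{r+1}|=\lambda-\delta$. The two row bounds in \eqref{eq:structure} follow from $\tti{M}\le\gamma\sqrt\lambda$ and $U_\pm|\Lambda_\pm|^{1/2}=MU_\pm|\Lambda_\pm|^{-1/2}$. The conditions on $\lambda$ and $\delta$, and the pairing of eigenvalues, were checked in Appendix~\ref{sec:proof_psd} for any kernel. With probability at least $1-8n^{-\nu}$, we thus obtain
\[
\hU_\pm|\hL_\pm|^{1/2}W_\pm-U_\pm|\Lambda_\pm|^{1/2}=\pm EU_\pm|\Lambda_\pm|^{-1/2}+Q_\pm ,
\]
where both $Q_\pm$ satisfy \eqref{eq:Q_prop}. Placing the blocks side by side gives the stated expansion, with $W$ equal to $\mathrm{diag}(W_+,W_-)$ up to permutations of its rows and columns.

The additional hypothesis on $\lambda$ implies $\lambda\ge\sqrt{n\rho t}$, that is, $\gamma t/\lambda\le\sqrt{\rho t/\lambda}$. Hence $\gamma\epsilon^2\lesssim\gamma n\rho/\delta^2+\epsilon\sqrt{\rho t/\lambda}$, and \eqref{eq:Q_prop} yields \eqref{eq:Q_general}. The same hypothesis gives $\tti{U}=\tti{PU\Lambda^{-1}}\le\rho\sqrt n/\lambda\le\sqrt{\rho/\vartheta(\nu+1,r,n)}$. So \eqref{eq:EU} remains valid, and \eqref{eq:main_general} follows.\qed

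\subsection{Proof of Theorem~\ref{thm:scalings}}
Return to the proof of Proposition~\ref{prop:main}, and put $H_\alpha=\Lambda^{1-\alpha}C\hL^{\alpha-1}$ for $\alpha\in\{0,1\}$. In place of \eqref{eq:identity} we have
\[
\hU\hL^\alpha W-U\Lambda^\alpha-EU\Lambda^{\alpha-1}=(U\Lambda^\alpha+EU\Lambda^{\alpha-1})(H_\alpha W-I)+(M_\perp Y+EY)\hL^{\alpha-1}W .
\]
Here $H_1=C$, and $H_0=C-U^\top E\hU\hL^{-1}$ by \eqref{eq:two}. Choose $W$ so that $CW$ is symmetric and positive semidefinite. Then $\|CW-I\|\le\|I-C^\top C\|=\|Y\|^2$, so both $H_\alpha$ satisfy \eqref{eq:HW}. The residual is therefore bounded, up to a constant, by $\lambda^{\alpha-1/2}$ times the right side of \eqref{eq:Q_prop}, provided that $\tti{U\Lambda^\alpha}\le\gamma\lambda^{\alpha-1/2}$.

For $\alpha=0$ this proviso follows from \eqref{eq:structure}. For $\alpha=1$ it holds with $\gamma=\rho\sqrt{n/\lambda}$, because $U\Lambda=MU$. Now combine the two sign blocks as in Appendix~\ref{sec:proof_general}, multiplying the negative block by $-1$ when $\alpha=1$. For a positive semidefinite kernel there is only one block, and for $\alpha=0$ we may take $\gamma=\sqrt\rho$.\qed

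\section{Technical lemmas}\label{sec:technical}
The following tail bounds are instances of published inequalities, which we state in the proof.

\begin{lemma}[Standard tail bounds]\label{lem:standard}
Let $B\in\mathbb R^{n\times n}$ and $V\in\mathbb R^{n\times m}$ be deterministic, and let $1\le i\le n$ and $s>0$.
\begin{enumerate}
\item[(a)] With probability at least $1-n^{-\nu}$, $\|E\|\le\sigma$.
\item[(b)] With probability at least $1-2e^{-s}$, $|\mathrm{tr}(B^\top E)|\le\sqrt s\,\|B\|_F$.
\item[(c)] With probability at least $1-e^{-s}$, $\|e_i^\top EV\|\le2\sqrt\rho\,\|V\|_F+\sqrt{2\rho s}\,\|V\|+3s\tti{V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be a symmetric matrix whose entries on and above the diagonal are independent, symmetrically distributed, and bounded by $1$ in modulus. By \cite[Corollary~3.6]{BvH}, for every $\alpha\ge3$,
\[
\E\|X\|\le e^{2/\alpha}\Bigl(2\max_j\bigl(\textstyle\sum_k\E X_{jk}^2\bigr)^{1/2}+14\alpha\sqrt{\log n}\Bigr).
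\]
Take $\alpha=4$ and $X=A-A'$, where $A'$ is an independent copy of $A$. Jensen's inequality gives $\E\|E\|\le\E\|X\|\le2\sqrt{2en\rho}+56\sqrt{e\log n}$. A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by more than $x$ with probability at most $e^{-x^2/2}$ \cite[Theorem~6.10]{BLM}. Apply this to $\|A-P\|/\sqrt2$, viewed as a function of $(A_{jk})_{j\le k}$, with $x=\sqrt{2\nu\log n}$. The factor $\sqrt2$ is the reason we use $\sigma=\varsigma(2\nu,n)$ instead of $\varsigma(\nu,n)$.

(b) If the $\xi_j$ are independent and centered, and each ranges over an interval of length one, Hoeffding's inequality \cite[Theorem~2.8]{BLM} gives $\pr(|\sum_jc_j\xi_j|>x)\le2\exp(-2x^2/\sum_jc_j^2)$. The variable $\mathrm{tr}(B^\top E)=\sum_{j<k}(B_{jk}+B_{kj})E_{jk}+\sum_jB_{jj}E_{jj}$ has this form, and its squared coefficients sum to at most $2\|B\|_F^2$.

(c) We use Talagrand's inequality with the constants of Klein and Rio \cite[Theorem~1.1(c)]{KR}. Let $\xi_1,\dots,\xi_n$ be independent, and let $Z=\sup_f\sum_jf_j(\xi_j)$, where $f$ ranges over a countable family with $|f_j|\le1$ and $\E f_j(\xi_j)=0$. With $v=2\E Z+\sup_f\mathrm{Var}\sum_jf_j(\xi_j)$, the inequality states that for $x>0$,
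\[
\pr(Z\ge\E Z+x)\le\exp\left(-\frac{x^2}{v+\sqrt{v^2+3vx}+3x/2}\right).
\]
The right side equals $e^{-s}$ at $x=\sqrt{2vs}+3s/2$.

By scaling we may assume $\tti{V}=1$. Take $Z=\|e_i^\top EV\|=\sup_w\sum_jE_{ij}(Vw)_j$, where $w$ ranges over a countable dense set of unit vectors. Since $\E E_{ij}^2\le\rho$, we have $\E Z\le(\E Z^2)^{1/2}\le\sqrt\rho\,\|V\|_F$ and $v\le2\E Z+\rho\|V\|^2$. Therefore
\[
\sqrt{2vs}\le2\sqrt{s\,\E Z}+\sqrt{2\rho s}\,\|V\|\le\E Z+s+\sqrt{2\rho s}\,\|V\| ,
\]
and so $\E Z+x\le2\sqrt\rho\,\|V\|_F+\sqrt{2\rho s}\,\|V\|+3s$.
\end{proof}

\end{document}
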